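\documentclass[11pt]{article}

\title{\sc\Large Orbit equivalence and the relative property (T):\\ a short proof of non-classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}

\newcommand{\wmix}{\mathcal W}
\newcommand{\act}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\newcounter{mypar}
\newcounter{thmcounter}
\newcommand{\mysec}[1]{\setcounter{thmcounter}{0}\stepcounter{mypar}%
\section*{\centering\normalsize\normalfont\scshape \S\arabic{mypar}. #1}}
\newcommand{\mythm}[2]{\stepcounter{thmcounter}\par\medskip\noindent
{\sc\arabic{mypar}.\arabic{thmcounter}. #1} {\it #2}\par\medskip}
\newcommand{\thm}[2]{\par\medskip\noindent{\sc #1} {\it #2}\par\medskip}
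\newcommand{\myheadpar}[1]{\stepcounter{thmcounter}\par\medskip\noindent
\arabic{mypar}.\arabic{thmcounter}. {\it #1}\ }

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that if a countable group $G$ has the relative
property (T) over an infinite subgroup $H$, then $G$ has continuum many
orbit inequivalent free weakly mixing measure preserving actions, and
these actions cannot be classified up to orbit equivalence by countable
structures. T\"ornquist proved this when $H$ is normal or has an
infinite Abelian subgroup. Our argument treats every $H$ in the same
way, using the spectral measures of one self-adjoint element of $C^*(H)$.
\end{abstract}

\mysec{Introduction}

\paragraph{(A)} Fix a non-atomic standard Borel probability space
$(X,\mu)$. Two measure preserving actions of a countable group $G$ on
$(X,\mu)$ are {\it orbit equivalent} if, modulo null sets, some measure
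preserving automorphism of $X$ carries the orbits of one onto the orbits
of the other. For an infinite amenable group all free ergodic actions are
orbit equivalent, by Dye \cite{dye} and Ornstein and Weiss \cite{ow}. In
contrast, Hjorth \cite{hjorth2} found continuum many classes for infinite
groups with property (T), and Popa \cite{popa} did so for groups with the
relative property (T) over an infinite normal subgroup.

Here $G$ has the {\it relative property} (T) over $H\leqslant G$ if there
are a finite $Q\subseteq G$ and an $\varepsilon>0$ with the following
property: any unitary representation of $G$ in which some unit vector is
moved less than $\varepsilon$ by each element of $Q$ has a non-zero
$H$-invariant vector. We will prove:

\mythm{Theorem.}{A countable group with the relative property {\rm (T)}
over an infinite subgroup has continuum many orbit inequivalent a.e.\
free weakly mixing measure preserving actions on $(X,\mu)$.}

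\paragraph{(B)} The sharp form of this statement uses Borel reducibility,
$\leq_B$, and the relation $E_0$ of eventual agreement on $2^\N$. (See
\S2 for the definitions.)

\mythm{Theorem.}{Let $G$ be a countable group with the relative property
{\rm (T)} over an infinite subgroup $H$. Then orbit equivalence of the
a.e.\ free weakly mixing measure preserving $G$-actions on $(X,\mu)$ lies
strictly above $E_0$ in the order $\leq_B$ and is not classifiable by
countable structures. In particular it is not smooth.}

With additional hypotheses on $H$, these two statements are the main
theorem of T\"ornquist \cite{tornquist} (Theorems 1.1, 1.2 and 4 there).
His proof has two cases. For Abelian $H$ it computes the maximal spectral
type of the Gaussian action of an induced representation, constructs an
independent perfect set of characters, and applies the turbulence theorem
of Kechris and Sofronidis \cite{kecsof}. For $H$ not Abelian-by-finite it
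applies Hjorth's non-classification of irreducible representations, and
uses a weak form of normality to obtain ergodicity on $H$.

The hypotheses on $H$ are known to be unnecessary. T\"ornquist
\cite{tornquist2} later found continuum many actions for any infinite
$H$, using Popa's cocycle superrigidity. Epstein, Ioana, Kechris and
Tsankov \cite[Theorem 5]{ikt} proved non-classification for all
non-amenable groups, which includes Theorem 1.2. Their proof rests on the
Gaboriau-Lyons theorem \cite{gl}, Epstein's co-induction \cite{epstein}
and Ioana's rigidity argument \cite{ioana}. So what is offered here is a
simpler proof of a known result. We do not revisit the separate results
on conjugacy in \cite{tornquist}.

\paragraph{(C)} The rigidity lemma of \cite{hjorth2} and \cite{tornquist}
says that nearby actions with the same orbits are conjugate on $H$,
provided that they are ergodic on $H$. Much of the work in
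\cite{tornquist} goes into securing this ergodicity and then excluding
conjugacy. We use instead a weaker conclusion that holds for all actions.
Write $\kappa_\sigma$ for the Koopman representation of an action
$\sigma$. In \S4 we show:

\mythm{Lemma.}{Let $G$ have the relative property {\rm (T)} over $H$, and
let $z\in C^*(H)$ be self-adjoint. As $\sigma$ ranges over one orbit
equivalence class, all spectral measures of the operators
$\kappa_\sigma(z)$ are absolutely continuous with respect to a single
finite measure.}

A finite measure can dominate only countably many mutually singular
probability measures. It is therefore enough to exhibit {\it one}
spectral measure for each action in our family, and no maximal spectral
type has to be computed. In \S3 we choose $z$ to have uncountable
spectrum in the regular representation, which is possible for every
infinite $H$. For each point of that spectrum, $G$ has a representation
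in which the point is an eigenvalue of $z$. Integrating these
representations against the translates of a product measure gives the
required family.

\paragraph{(D)} Playing property (T) against separability goes back to
Connes \cite{connes}. The representation on $L^2(E)$ in \S4 is Hjorth's
\cite{hjorth2}, and the use of a vector of least norm is standard (cf.\
\cite[\S2]{ikt}). The overall plan, a countable-to-one reduction of a
turbulent relation by means of Gaussian actions indexed by measure
classes, is that of \cite{tornquist}. Distinguishing measure classes by
product measures is Kakutani's idea \cite{kakutani}. For conjugacy, Kerr,
Li and Pichot \cite{klp} already avoided the division into cases by
working with representations weakly contained in the regular one, and
they note that weak mixing is then automatic for non-amenable groups.
Their argument uses Voiculescu's theorem and the topology of the dual,
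which we do not need. Lemma 3.1 is known, and Thiel \cite{thiel} proves
much more, but we include a direct proof.

Apart from textbook material we quote five results: the two criteria in
2.2, the two facts in 3.3, and Jolissaint's form of the relative property
(T) in 4.2. All but the classical fact 3.3(i) are also used in
\cite{tornquist}.

\mysec{Borel reducibility}

\myheadpar{Notation.} For equivalence relations $E$ and $F$ on Polish
spaces, $E\leq_B F$ means that some Borel map $f$ satisfies $xEy\iff
f(x)Ff(y)$. We write $E<_BF$ if in addition $F\not\leq_B E$. The relation
$E$ is {\it smooth} if it reduces to equality on $\R$. It is {\it
classifiable by countable structures} if it reduces to isomorphism on the
space $\Mod(\mathcal L)$ of countable structures of some countable
language $\mathcal L$. The relation $E_0$ has continuum many classes, is
not smooth, and is classifiable by countable structures.

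We write $\act(G,X,\mu)$ for the Polish space of measure preserving
$G$-actions with the weak topology, and $\wmix^*(G,X,\mu)$ for the
$G_\delta$ subset of a.e.\ free weakly mixing ones. Orbit equivalence,
denoted $\simeq_{OE}$, is an analytic relation on these spaces (see
\cite{kechris2} and \cite[\S5]{tornquist2}).

\myheadpar{Two criteria.} Let $Z$ be a Polish space.

(i) (Becker-Kechris \cite[Theorem 3.4.5]{beke}.) Suppose a group acts on
$Z$ by homeomorphisms with a dense orbit. If an equivalence relation $R$
contains the orbit relation and is meagre in $Z\times Z$, then
$E_0\leq_B R$.

(ii) (Hjorth \cite[Theorem 3.18]{hjorth3}.) Suppose a Polish group acts
turbulently on $Z$. Then a Borel map $Z\to\Mod(\mathcal L)$ that sends
each orbit into an isomorphism class sends a comeagre set into one
isomorphism class.

\medskip

We only need the standard example of a turbulent action, $\ell^2$ acting
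on $\R^\N$ by translation. Its orbits are dense and meagre. Its local
orbits are somewhere dense, because two points of a coset that lie in a
convex open set are joined within that set by $\ell^2$-small steps along
a segment.

\mythm{Proposition.}{Let $F$ be an analytic equivalence relation on a
Polish space $Y$ and let $f:\R^\N\to Y$ be Borel. Suppose the preimage of
each $F$-class is a countable union of cosets of $\ell^2$. Then $E_0<_BF$
and $F$ is not classifiable by countable structures.}

\begin{proof}
Put $\alpha R\beta\iff f(\alpha)Ff(\beta)$. Then $R\leq_BF$, and $R$ is
an analytic equivalence relation that contains the coset relation and has
meagre classes. By the Kuratowski-Ulam theorem $R$ is meagre, so
$E_0\leq_BR$ by 2.2(i). A classification of $R$ by countable structures
would give $R$ a comeagre class, by 2.2(ii). Hence neither $R$ nor $F$
has such a classification, and so $F\not\leq_BE_0$.
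\end{proof}

\mysec{Spectral measures on a subgroup}

Let $H$ be a subgroup of a countable group $G$, and let $C^*(H)$ be its
full group $C^*$-algebra. A unitary representation $\pi$ of $G$ gives a
representation of $C^*(H)$, also denoted $\pi$. For self-adjoint $z\in
C^*(H)$, the {\it spectral measure} of $\pi(z)$ at a vector $\xi$ is
$$
B\mapsto\|1_B(\pi(z))\xi\|^2\qquad(B\subseteq\R\text{ Borel}).
$$
It is the compactly supported measure with moments
$\langle\pi(z)^n\xi,\xi\rangle$.

Let $\lambda$ be the left regular representation of $G$. Call $\pi$ {\it
tempered} if $\|\pi(u)\|\leq\|\lambda(u)\|$ for all $u\in\C G$. Fix an
infinite dimensional separable Hilbert space $\mathscr X$ and a unit
vector $\xi\in\mathscr X$. The unitary representations of $G$ on
$\mathscr X$ form a Polish space $\Rep(G,\mathscr X)$ under pointwise
strong convergence, and the tempered ones form a closed subset. This
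section is devoted to:

\thm{Theorem 1.}{Let $G$ be a non-amenable countable group and
$H\leqslant G$ an infinite subgroup. There are a self-adjoint $z\in
C^*(H)$, a Borel map $\alpha\mapsto\sigma_\alpha$ from $\R^\N$ to
$\wmix^*(G,X,\mu)$, and probability measures $\nu_\alpha$ on $\R$, such
that

{\rm (a)} $\nu_\alpha$ is a spectral measure of
$\kappa_{\sigma_\alpha}(z)$;

{\rm (b)} if $\alpha-\beta\in\ell^2$, then $\sigma_\alpha$ and
$\sigma_\beta$ are conjugate;

{\rm (c)} if $\alpha-\beta\notin\ell^2$, then $\nu_\alpha\perp\nu_\beta$.}

We need two lemmata. The first one provides $z$.

\mythm{Lemma.}{There is a self-adjoint $z\in C^*(H)$ such that
$\lambda(z)$ has uncountable spectrum.}

\begin{proof}
The $C^*$-algebra $A=\lambda(C^*(H))$ has the faithful tracial state
$\tr(u)=\langle u\delta_e,\delta_e\rangle$. We first show that $pAp\neq\C
p$ for every non-zero projection $p\in A$.

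Suppose instead that $p\lambda(h)p=c(h)p$ with $c(h)\in\C$, for all $h\in
H$. Let $t=\tr(p)=\|p\delta_e\|^2>0$. Taking traces gives $t\,c(h)=\langle
p\delta_e,\delta_{h^{-1}}\rangle$, so $t\sum_{h\in H}|c(h)|^2\leq1$. The
projections $p_h=\lambda(h)p\lambda(h)^{-1}$ satisfy
$\tr(p_gp_h)=t\,|c(g^{-1}h)|^2$. If $S\subseteq H$ has $n$ elements and
$u=\sum_{h\in S}p_h$, then
$$
n^2t^2=\tr(u)^2\leq\tr(u^2)=t\sum_{g,h\in S}|c(g^{-1}h)|^2\leq n.
$$
This is false for large $n$, and $H$ is infinite.

Now assume that all self-adjoint elements of $A$ have countable spectrum,
and let $p\neq0$ be a projection in $A$. By the above, some self-adjoint
element of $pAp$ has at least two points in its spectrum relative to
$pAp$. This spectrum is countable, hence disconnected, so $p$ is the sum
of two non-zero orthogonal projections in $A$. Starting from $1$ and
splitting repeatedly, we get a binary tree of non-zero projections. They
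generate a copy of $C(2^\N)$ in $A$, which contains a self-adjoint
element with uncountable spectrum, a contradiction. So $A$ has a
self-adjoint element with uncountable spectrum, and we let $z$ be a
self-adjoint preimage of it.
\end{proof}

Fix such a $z$ for the rest of the section.

\mythm{Lemma.}{There are Borel maps $s\mapsto\pi_s\in\Rep(G,\mathscr X)$
and $s\mapsto\theta(s)\in\R$ on $\R^\N$ such that $\theta$ is injective,
each $\pi_s$ is tempered, and $\pi_s(z)\xi=\theta(s)\xi$.}

\begin{proof}
Let $\Omega$ be the set of tempered $\pi\in\Rep(G,\mathscr X)$ for which
$\xi$ is an eigenvector of $\pi(z)$. Since $z$ is a norm limit of
elements of $\C H$, the map $\pi\mapsto\pi(z)\xi$ is continuous. Thus
$\Omega$ is closed, and the eigenvalue is a continuous function on
$\Omega$.

This function takes every value $t$ in the spectrum of $\lambda(z)$.
Indeed, evaluation at $t$ is a state on the unital $C^*$-algebra
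generated by $\lambda(z)$. Extend it to a state $\omega$ on the
$C^*$-algebra generated by $\lambda(G)$. The GNS representation $\pi$ of
$\omega$ is tempered, and its cyclic vector $\eta$ satisfies
$$
\|(\pi(z)-t)\eta\|^2=\omega((\lambda(z)-t)^2)=0.
$$
A countably infinite multiple of $\pi$ can be moved to $\mathscr X$ so
that a copy of $\eta$ becomes $\xi$. This gives a point of $\Omega$ with
eigenvalue $t$.

A continuous real function with uncountable range on a Polish space is
injective on some Cantor set. (Discard the open sets with countable
image. In what remains, each non-empty open set contains two small closed
balls with disjoint images. Iterate.) Take such a Cantor set
$C\subseteq\Omega$ for the eigenvalue function, and let $s\mapsto\pi_s$
be a Borel isomorphism of $\R^\N$ with $C$.
\end{proof}

\myheadpar{Gaussian measures and actions.} We use two standard facts.

(i) (Cameron-Martin, Kakutani; see \cite[Theorem 2.4.5]{bogachev}.) Let
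$\gamma$ be the product of standard Gaussian measures on $\R^\N$, and
$\gamma_\alpha$ its image under $s\mapsto s+\alpha$. Then $\gamma_\alpha$
and $\gamma_\beta$ are equivalent if $\alpha-\beta\in\ell^2$, and
mutually singular otherwise.

(ii) (See \cite[Appendix E]{kechris2} and \cite[Chapter 3]{glasner}.) Let
$\mathscr Y$ be an infinite dimensional separable Hilbert space. The
Gaussian construction is a Borel map $\pi\mapsto\rho_\pi$ from
$\Rep(G,\mathscr Y)$ to $\act(G,X,\mu)$ that sends unitarily equivalent
representations to conjugate actions. The Koopman representation of
$\rho_\pi$ contains $\pi$. If $\pi$ has no non-zero finite dimensional
subrepresentation, then $\rho_\pi$ is weakly mixing.

\begin{proof}[Proof of Theorem 1]
On $\mathscr Y=L^2(\R^\N,\gamma;\mathscr X)$ define representations
$\Pi_\alpha$ of $G$ by
$$
(\Pi_\alpha(g)f)(s)=\pi_{s+\alpha}(g)f(s).
$$
By Fubini's theorem the matrix coefficients are Borel functions of
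$\alpha$, so $\alpha\mapsto\Pi_\alpha$ is Borel. Each $\Pi_\alpha$ is
tempered, because every $\pi_s$ is. It follows that $\Pi_\alpha$ has no
non-zero finite dimensional subrepresentation $\pi$. Otherwise
$\pi\otimes\bar\pi$ would be tempered, by Fell's absorption principle,
and would contain the trivial representation, so that $G$ would be
amenable (see \cite[Appendices E--G]{behava}).

Let $\sigma_\alpha$ be the product of $\rho_{\Pi_\alpha}$ with the
Bernoulli shift on $[0,1]^G$, moved to $(X,\mu)$ by a fixed isomorphism.
This action is a.e.\ free and weakly mixing, it depends on $\alpha$ in a
Borel way, and its Koopman representation contains $\Pi_\alpha$. Let
$\nu_\alpha$ be the image of $\gamma_\alpha$ under $\theta$.

(a) Regard $\xi$ as a constant function in $\mathscr Y$. Then
$$
\langle\Pi_\alpha(z)^n\xi,\xi\rangle=\int\theta(s+\alpha)^n\,d\gamma(s)
=\int t^n\,d\nu_\alpha(t),
$$
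so $\nu_\alpha$ is the spectral measure of $\Pi_\alpha(z)$ at $\xi$.

(b) Translation by $\alpha$ identifies $\Pi_\alpha$ with the
representation on $L^2(\R^\N,\gamma_\alpha;\mathscr X)$ that acts by
$\pi_s$ at the point $s$. If $\alpha-\beta\in\ell^2$, then multiplication
by $(d\gamma_\alpha/d\gamma_\beta)^{1/2}$ is a unitary equivalence from
this representation to the corresponding one for $\beta$. Hence
$\sigma_\alpha$ and $\sigma_\beta$ are conjugate.

(c) If $\alpha-\beta\notin\ell^2$, then $\gamma_\alpha\perp\gamma_\beta$.
An injective Borel map sends Borel sets to Borel sets, so
$\nu_\alpha\perp\nu_\beta$.
\end{proof}

\mysec{Orbit equivalence}

We turn to the rigidity lemma announced in the introduction. It assumes
neither freeness nor ergodicity.

\mythm{Lemma.}{Let $G$ be a countable group with the relative property
{\rm (T)} over $H$, let $z\in C^*(H)$ be self-adjoint, and let
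$\sigma_0\in\act(G,X,\mu)$. There is a finite Borel measure $m$ on $\R$
such that, whenever $\sigma\simeq_{OE}\sigma_0$, every spectral measure
of $\kappa_\sigma(z)$ is absolutely continuous with respect to $m$.}

\myheadpar{Preliminaries.} We use the relative property (T) in the
following equivalent form, due to Jolissaint \cite[Theorem
1.2]{jolissaint}. If $\xi_n$ are unit vectors in unitary representations
$\pi_n$ of $G$, and $\|\pi_n(g)\xi_n-\xi_n\|\to0$ for each $g\in G$, then
$$
\sup_{h\in H}\|\pi_n(h)\xi_n-\xi_n\|\to0.
$$

Let $E$ be the orbit relation of $\sigma_0$. It carries the
$\sigma$-finite measure $M$ given by
$$
\int k\,dM=\int\sum_{y\in[x]_E}k(x,y)\,d\mu(x)
=\int\sum_{x\in[y]_E}k(x,y)\,d\mu(y)\qquad(k\geq0).
$$
The full group $[E]$ consists of the $S\in\Aut(X,\mu)$ whose graph lies
in $E$, modulo null sets. For $S,S'\in[E]$, the two formulas show that
$(x,y)\mapsto(Sx,S'y)$ preserves $M$. The indicator functions of the
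graphs of $S$ and $S'$ are at squared distance $2d(S,S')$ in $L^2(E,M)$,
where $d(S,S')=\mu\{x:Sx\neq S'x\}$. In particular $([E],d)$ is
separable. So the set $\act_E$ of homomorphisms $G\to[E]$ is a separable
metrizable space under pointwise $d$-convergence.

\begin{proof}[Proof of Lemma 4.1]
Every action orbit equivalent to $\sigma_0$ is conjugate to one in
$\act_E$, so it suffices to consider $\sigma\in\act_E$.

\thm{Claim.}{If $\tau_n\to\sigma$ in $\act_E$, then there are
contractions $T_n$ of $L^2(X,\mu)$ that converge strongly to the identity
and satisfy $T_n\kappa_{\tau_n}(h)=\kappa_\sigma(h)T_n$ for all $h\in H$.}

\noindent{\it Proof.} Let $G$ act unitarily on $L^2(E,M)$ by
$$
(\pi_n(g)k)(x,y)=k(\sigma(g)^{-1}x,\tau_n(g)^{-1}y),
$$
and let $\Delta$ be the indicator function of the diagonal. Then
$\pi_n(g)\Delta$ is the indicator function of the graph of
$\tau_n(g)\sigma(g)^{-1}$, so
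$$
\|\pi_n(g)\Delta-\Delta\|^2=2d(\tau_n(g),\sigma(g))\to0.
$$
By 4.2, $\varepsilon_n=\sup_{h\in H}\|\pi_n(h)\Delta-\Delta\|\to0$. Let
$k_n$ be the unique vector of least norm in the closed convex hull of
$\pi_n(H)\Delta$. It is $H$-invariant, and
$\|k_n-\Delta\|\leq\varepsilon_n$. Moreover, almost everywhere,
$$
k_n\geq0,\qquad\sum_{y\in[x]_E}k_n(x,y)\leq1,\qquad
\sum_{x\in[y]_E}k_n(x,y)\leq1.
$$
Indeed, these inequalities hold for each $\pi_n(h)\Delta$, and they pass
to convex combinations and, by Fatou's lemma, to $L^2$ limits. Define
$$
(T_nf)(x)=\sum_{y\in[x]_E}k_n(x,y)f(y).
$$
By Cauchy-Schwarz, $\|T_nf\|_2^2\leq\int
k_n(x,y)|f(y)|^2\,dM\leq\|f\|_2^2$. The $H$-invariance of $k_n$ gives,
for $h\in H$,
\begin{align*}
(T_n\kappa_{\tau_n}(h)f)(x)
&=\sum_{y\in[x]_E}k_n(\sigma(h)^{-1}x,\tau_n(h)^{-1}y)\,f(\tau_n(h)^{-1}y)\\
&=(T_nf)(\sigma(h)^{-1}x),
\end{align*}
which is the intertwining relation. Finally, if $|f|\leq1$, then
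$$
|(T_nf)(x)-f(x)|\leq(1-k_n(x,x))+\sum_{y\neq x}k_n(x,y)\leq2(1-k_n(x,x)).
$$
Hence $\|T_nf-f\|_2\leq2\varepsilon_n$. Bounded functions are dense and
the $T_n$ are contractions, so $T_n\to I$ strongly. \hfill$\square$ (Claim)

\medskip

Choose a countable dense set $D\subseteq\act_E$ and an orthonormal basis
of $L^2(X,\mu)$. Let $m_1,m_2,\ldots$ list the spectral measures of the
operators $\kappa_\tau(z)$, $\tau\in D$, at the basis vectors, and put
$m=\sum_j2^{-j}m_j$.

Suppose $m(B)=0$, so that $1_B(\kappa_\tau(z))=0$ for all $\tau\in D$.
Given $\sigma\in\act_E$, take $\tau_n\in D$ converging to $\sigma$, and
take $T_n$ as in the Claim. Then $T_n$ intertwines the self-adjoint
operators $\kappa_{\tau_n}(z)$ and $\kappa_\sigma(z)$, and therefore also
their spectral projections:
$$
1_B(\kappa_\sigma(z))\,T_n=T_n\,1_B(\kappa_{\tau_n}(z))=0.
$$
Letting $n\to\infty$ gives $1_B(\kappa_\sigma(z))=0$, as required.
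\end{proof}

Theorem 1 and Lemma 4.1 together give the following, which contains
Theorems 1.1 and 1.2.

\thm{Theorem 2.}{Let $G$ be a countable group with the relative property
{\rm (T)} over an infinite subgroup $H$. Then the restriction $F$ of
$\simeq_{OE}$ to $\wmix^*(G,X,\mu)$ satisfies $E_0<_BF$ and is not
classifiable by countable structures. In particular, $F$ has continuum
many classes and is not smooth.}

\begin{proof}
Since $H$ is infinite, $\lambda$ has no non-zero $H$-invariant vector. By
the relative property (T) it has no almost invariant vectors, so $G$ is
non-amenable. Let $z$, $\sigma_\alpha$ and $\nu_\alpha$ be given by
Theorem 1.

Fix an $F$-class, and let $P$ be the set of $\alpha$ for which
$\sigma_\alpha$ lies in it. By (b), $P$ is a union of cosets of $\ell^2$.
By (a) and Lemma 4.1, there is a finite measure $m$ with $\nu_\alpha\ll
m$ for all $\alpha\in P$. The sets $\{d\nu_\alpha/dm>0\}$ have positive
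$m$-measure, and by (c) those coming from different cosets are disjoint
modulo $m$-null sets. Hence $P$ contains only countably many cosets, and
Proposition 2.3 applies to the map $\alpha\mapsto\sigma_\alpha$.
\end{proof}

\end{document}
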